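# Regions of oriented matroids: the optimal bound for the sum of the squares of their complexities, and the complexity of many regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of a region in an arrangement of hyperplanes or pseudohyperplanes is its number of faces. We prove that, for $n$ hyperplanes in any fixed dimension $d$, the squares of the complexities of the regions sum to $O(n^d)$. This is optimal, and it removes the factor $\log^{\lfloor d/2\rfloor-1}n$ from the 1994 bound of Aronov, Matoušek and Sharir. The result holds for all uniform oriented matroids, realizable or not. We then bound the total complexity of $m$ regions. In even dimension we obtain $O(m^{2/3}n^{d/2-1/3}\log^{1/3}n+n^{d/2})$, which is optimal up to the logarithm for all $m\le n^2$. A similar bound holds in odd dimension. The proofs classify regions by the density of their faces of middle dimension, and combine deletion/contraction, random restrictions and the Lefschetz theorem for spheres.

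## 1. Introduction and overview

The active bijection of Gioan and Las Vergnas [14] matches the bounded regions of an ordered oriented matroid with certain bases. In the uniform case it assigns to each bounded region the optimal vertex of a linear program [13]. The number of regions depends only on the underlying matroid, and so does their average number of faces. In fixed rank this average is bounded [12].

The way the faces are distributed among the regions does depend on the orientation. Among $n$ hyperplanes in dimension $d$, one region may have of the order of $n^{\lfloor d/2\rfloor}$ faces. This paper asks how many complicated regions can coexist.

Let $f(T)$ be the number of faces of a region $T$, called its *complexity*. Taking maxima over all uniform oriented matroids of rank $d+1$ on $n$ elements, put
$$S_d(n)=\max\sum_T f(T)^2,\qquad C_d(m,n)=\max\ \max_{|\mathcal F|\le m}\ \sum_{T\in\mathcal F}f(T),$$
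where $\mathcal F$ ranges over sets of regions. Throughout, $d$ is fixed and $j=\lfloor d/2\rfloor$.

**Theorem A.** *For every $d\ge1$, we have $S_d(n)=\Theta(n^d)$.*

**Theorem B.** *For every $d\ge 2$, we have $C_d(m,n)=O(m^{1/2}n^{d/2})$ and*
$$C_d(m,n)=\begin{cases}O\big(m^{2/3}n^{j-1/3}\log^{1/3}n+n^{j}\big)&\text{if }d=2j,\\[1mm] O\big(m^{2/3}n^{j}\log^{2/3}n+n^{j+1}\big)&\text{if }d=2j+1.\end{cases}$$
*The displayed bound is optimal up to its logarithmic factor for $n^{d-2j}\le m\le n^{d-2j+2}$.*

The upper bounds apply to all arrangements of $n$ hyperplanes in $\mathbb R^d$, in general position or not (Remark 2.1). The lower bounds are attained by such arrangements.

Earlier work concerns real arrangements. For $d\le3$, Theorem A follows from the zone theorem [10]. For general $d$, Aronov, Matoušek and Sharir [3] bounded the sum of squares by $O(n^d\log^{j-1}n)$. Aronov and Sharir [4] gave another proof of that bound, and showed that $m$ regions have complexity $O(m^{1/2}n^{d/2}\log^{(j-2)/2}n)$ for $d\geq4$. To our knowledge, the order of the sum of squares has remained open for every $d\ge4$.

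The complexity of many regions is understood in dimensions two and three [8, 11, 2]. For $d\ge4$, the bounds of [3, 4] leave a gap of a power of $n$, except near special values of $m$. Table 1 compares the results.

| quantity | earlier upper bound | this paper | lower bound |
|---|---|---|---|
| sum of squares, $d\ge4$ | $n^d\log^{j-1}n$ | $n^d$ | $n^d$ |
| $m\le n^2$ regions, $d=4$ | $m^{1/2}n^2$ | $m^{2/3}n^{5/3}\log^{1/3}n+n^2$ | $m^{2/3}n^{5/3}+n^2$ |
| $n$ regions, $d=4$ | $n^{5/2}$ | $n^{7/3}\log^{1/3}n$ | $n^{7/3}$ |

*Table 1. Orders of magnitude.*

Here is the plan. Section 3 reduces Theorem A to even dimension $d=2j$, and disposes of the regions of bounded density. The *density* of a region is the ratio between its numbers of faces of codimension $j$ and $j-1$. It can lie in any of about $\log n$ dyadic intervals, so we need a bound for each interval that is summable.

The main tool is that the faces shared by two regions form a sparse complex (Section 2). We group the regions according to the region of a random restriction that contains them (Section 4). Within one group, sparsity shows that large regions are almost disjoint, and that dense regions have few faces altogether (Section 5). These two facts save a power of the density, which gives Theorem A (Section 6). Theorem B follows by applying Theorem A along a chain of random restrictions (Section 7). Section 8 gives the lower bounds and returns to the active bijection.

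## 2. Preliminaries

### 2.1. Generalities

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $d$. The letter $M$ denotes a uniform oriented matroid of rank $d+1$ on a set $E$ of $n\ge d+1$ elements. See [5] for background.

The zero set of a sign vector $X$ is $X^0$. We write $X\le Y$ if $X_e\in\{0,Y_e\}$ for all $e$. A *region* is a covector with no zero, that is, an acyclic reorientation. A *vertex* is a cocircuit. We use three standard facts.

- **(U1)** A nonzero covector has at most $d$ zeros, and has exactly $d$ if and only if it is a vertex. Every nonzero covector lies above a vertex. Every sign vector above a nonzero covector is a covector.
- **(U2)** For $R\subseteq E$ with $|R|\ge d+1$, the restriction $M(R)$ is uniform of rank $d+1$, and its covectors are the restrictions of those of $M$. Its vertices correspond bijectively to the vertices $v$ of $M$ with $v^0\subseteq R$. The contraction $M/h$ is uniform of rank $d$, and its covectors are those of $M$ vanishing at $h$, restricted to $E\setminus h$.
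- **(U3)** If two covectors $X,Y$ have opposite signs at $h$, there is a covector $Z$ with $Z_h=0$ and with $Z_e=X_e$ whenever $X_e=Y_e$.

**Remark 2.1.** Take any arrangement of hyperplanes in $\mathbb R^d$. Small generic translations refine the normal fan of each region and make the region simple. A still smaller generic change of the normals then destroys no face. So no region loses complexity, and the resulting oriented matroid is uniform.

### 2.2. The complex of a region

For a simplicial complex $\Gamma$, let $f_k(\Gamma)$ be its number of members with $k$ elements. For a region $T$, put
$$\Delta(T)=\{X^0 \mid X \text{ a covector},\ 0\ne X\le T\}.$$
This is a simplicial sphere of dimension $d-1$ [5, Section 4.3]. We write $f_k(T)=f_k(\Delta(T))$, the number of faces of $T$ of codimension $k$. Thus $f(T)=\sum_kf_k(T)$.

By the Dehn–Sommerville relations, $f(T)$ is a fixed linear combination of $f_0(T),\dots,f_j(T)$. Since $\Delta(T)$ is pure, $f_k(T)\lesssim f_j(T)$ for $k\le j$. Hence
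$$f(T)\lesssim f_j(T)\le n^j.\tag{1}$$
For $d=2j$, the *density* of $T$ is $f_j(T)/f_{j-1}(T)$. It is at most $n$.

As an example, let $T\subset\mathbb R^4$ be the product of a $p$-gon and a $q$-gon, with $p\le q$. Then $f_1(T)=p+q$ and $f_2(T)=pq+p+q$, so the density has order $p$.

### 2.3. Sparsity of common faces

We need one deep result, the Lefschetz theorem for spheres. It is due to Stanley for polytopes [18], and to Adiprasito [1] and Papadakis and Petrotou [17] in general. See Karu and Xiao [16] for a published proof.

**Theorem 2.2.** *Let $\Delta$ be a simplicial sphere of dimension $2j-2$. There are a field $K$ and linear forms $\theta_1,\dots,\theta_{2j}$ in the Stanley–Reisner ring $K[\Delta]$ such that $K[\Delta]/(\theta_1,\dots,\theta_{2j})$ vanishes in degree $j$.*

Put $\kappa=2j\cdot4^j$. The next statement is a known form of the Grünbaum–Kalai–Sarkaria inequality [15, 1]. We include its derivation.

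**Corollary 2.3.** *Every subcomplex $\Gamma$ of a simplicial $(2j-2)$-sphere satisfies $f_j(\Gamma)\le\kappa f_{j-1}(\Gamma)$.*

*Proof.* We may assume that $\Gamma$ is generated by its $j$-element members. Since $K[\Gamma]$ is a quotient of the ring of the sphere, Theorem 2.2 gives
$$f_j(\Gamma)\le\dim K[\Gamma]_j\le2j\dim K[\Gamma]_{j-1}.$$
Every nonzero monomial of degree $j-1$ is supported in a member with $j-1$ elements, and each such member supports at most $4^j$ of them. ∎

**Definition 2.4.** Let $U\subset E$, $h\in E\setminus U$ and $\tau\in\{+,-\}^U$. The *common complex* $\Lambda(\tau,h)$ consists of the sets $J\subseteq U$ such that $J\in\Delta(T)\cap\Delta(T')$ for some regions $T,T'$ extending $\tau$ with $T_h=+$ and $T'_h=-$. It may have no member.

**Lemma 2.5.**

1. *If $|U|\ge d+1$ and $\Lambda(\tau,h)$ has a member, then $\tau$ is a region of $(M/h)(U)$, and $\Lambda(\tau,h)$ is a subcomplex of the complex of that region.*
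2. *If $d=2j$, every subcomplex $\Gamma$ of $\Lambda(\tau,h)$ satisfies $f_j(\Gamma)\le\kappa f_{j-1}(\Gamma)$.*

*Proof.* Let $J\in\Lambda(\tau,h)$, and take covectors $X\le T$ and $Y\le T'$ with zero set $J$. They agree on $U$ and have opposite signs at $h$. By (U3), some covector vanishes on $J\cup\{h\}$ and equals $\tau$ on $U\setminus J$. If $|U|\ge d+1$, then $U\setminus J\ne\emptyset$, and the first assertion follows from (U1) and (U2).

The complex of a region of $(M/h)(U)$ is a sphere of dimension $d-2$. So the second assertion follows from Corollary 2.3 when $|U|\ge d+1$. When $|U|\le d$, it follows from $f_j(\Gamma)\le2^d\le\kappa$. ∎

## 3. Deletion/contraction for faces of small codimension, and reduction to even dimension

Faces of codimension less than $d/2$ can be counted by averaging a deletion/contraction inequality over all elements. The argument of this section is that of [10, 3], written for oriented matroids.

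**Proposition 3.1.** *Let $d\geq 2$, and assume that $S_{d-1}(n)\lesssim n^{d-1}$. If $2k<d$, then $\sum_Tf_k(T)^2\lesssim n^d$.*

*Proof.* The sum $P(M)=\sum_Tf_k(T)^2$ counts the triples $(T,J,J')$ in which $J,J'$ are $k$-element members of $\Delta(T)$. Let $P(n)$ be its maximum, and let $n\ge d+2$.

Fix $h\in E$. A triple with $h\notin J\cup J'$ restricts to a triple $(\tau,J,J')$ of $M\setminus h$. At most two triples have the same restriction. If two do, then $J,J'\in\Lambda(\tau,h)$, so $(\tau,J,J')$ is also a triple of $M/h$ by Lemma 2.5. Summing over $h$ gives
$$(n-2k)P(n)\le n\big(P(n-1)+S_{d-1}(n-1)\big).$$
Divide by $(n-2k)\binom n{2k}=n\binom{n-1}{2k}$ to get
$$\frac{P(n)}{\binom n{2k}}\le\frac{P(n-1)}{\binom{n-1}{2k}}+O(n^{d-1-2k}).$$
Since $d-2k\geq1$, summation gives $P(n)\lesssim n^{2k}\,n^{d-2k}$. ∎

**Corollary 3.2.** *If $d\geq3$ is odd, the upper bound of Theorem A in dimension $d-1$ implies it in dimension $d$.*

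*Proof.* Take $k=j$ and use (1). ∎

For $d=2j$ and $k=j$, the same summation produces a harmonic series. This is the source of the logarithms in [3].

## 4. Weights of the regions of a restriction, and their second moment

In this section $d=2j$. We attach to each region of a restriction a weight that controls the faces of $M$ lying in it. We then estimate the weights for a random restriction, in the manner of Clarkson and Shor [9] and Chazelle and Friedman [7]. The weights are defined from vertices alone, so no triangulation or realization is needed.

**Definition 4.1.** Let $R\subseteq E$ with $|R|\ge d+1$, and let $\sigma$ be a region of $M(R)$.

- $\mathcal T(\sigma)$ is the set of regions of $M$ extending $\sigma$.
- $\varphi_i(\sigma)$ is the number of $i$-element sets belonging to $\Delta(T)$ for some $T\in\mathcal T(\sigma)$.
- $V(\sigma)$ is the set of vertices $v$ of $M$ with $v|_R\le\sigma$.

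For a real number $N\ge1$, the *weight* of $\sigma$ is
$$\Psi_N(\sigma)=\sum_{v\in V(\sigma)}N^{\,j-|v^0\setminus R|}.$$

A vertex belongs to $V(\sigma)$ for at most $2^d$ regions $\sigma$. The exponents lie between $-j$ and $j$, so
$$\Psi_{N'}(\sigma)\le(N/N')^j\,\Psi_N(\sigma)\qquad\text{for }1\le N'\le N.\tag{2}$$

**Observation 4.2.** *Let $T\in\mathcal T(\sigma)$, $J\in\Delta(T)$ and $J\subseteq U\subseteq E$. There is $v\in V(\sigma)$ with $J\subseteq v^0\subseteq R\cup U$ and $v|_U\le T|_U$.*

*Proof.* Restrict to $R\cup U$ the covector $X\le T$ with zero set $J$. Take a vertex of $M(R\cup U)$ below this restriction, and extend it to $M$ by (U2). ∎

Apply this with $U=J$ and $|J|=i$. The vertex obtained contributes at least $N^{j-i}$ to the weight, and it arises from at most $2^d$ sets $J$. Hence
$$\varphi_j(\sigma)\lesssim\Psi_N(\sigma),\qquad\varphi_{j-1}(\sigma)\lesssim\Psi_N(\sigma)/N.\tag{3}$$

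**Lemma 4.3.** *Let $d+1\le r\le n$ and $N=n/r$. For a uniformly random $r$-element set $R\subseteq E$,*
$$\mathbb E\sum_\sigma\Psi_N(\sigma)^2\ \lesssim\ N^d\max_{r\le r'\le\min(n,\,r+2d)}S_d(r'),$$
*where $\sigma$ ranges over the regions of $M(R)$.*

*Proof.* Expand the squares as a sum over pairs of vertices $(v,v')$. A pair occurs at most $2^d$ times, and only if $v,v'$ have no opposite signs on $R$. Put $W=(v^0\cup v'^0)\setminus R$ and $w=|W|\le2d$. Each occurrence contributes at most $N^{d-w}$.

At every element of $W$, one of $v,v'$ vanishes. So on $R'=R\cup W$ they restrict to two vertices of $M(R')$ with no opposite signs. By (U1), these lie in a common region of $M(R')$.

For a given set $R'$ of size $r+w$, there are therefore at most $S_d(r+w)$ possible pairs. For each pair there are at most $\binom{2d}w$ choices of $W$, and $W$ determines $R$. The expectation is thus at most
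$$2^d\sum_{w=0}^{\min(2d,\,n-r)}\binom{2d}w\,N^{d-w}\,\frac{\binom n{r+w}}{\binom nr}\,S_d(r+w).$$
Finally, $\binom n{r+w}/\binom nr\le N^w$. ∎

## 5. Two local bounds: regions with many faces, and regions with large density

We now use Lemma 2.5 in two ways. The first is a double counting of the type introduced by Canham [6] for lines, and combined with sampling in [8]. The second is the main step of the paper. It follows the faces of codimensions $j$ and $j-1$ together while the elements are deleted at random.

**Proposition 5.1.** *Let $d=2j$, and let $\sigma$ be as in Definition 4.1. If $x>0$ and $x^2\ge2^{j+1}\kappa\,\varphi_j(\sigma)\varphi_{j-1}(\sigma)$, then*
$$\sum_{T\in\mathcal T(\sigma),\ f_j(T)\ge x}f_j(T)\ \le\ 2^{j+1}\varphi_j(\sigma).$$

*Proof.* Associate with $T$ its $f_j(T)$ *signed faces* $(J,T|_J)$, for $J\in\Delta(T)$ and $|J|=j$. At most $u=2^j\varphi_j(\sigma)$ signed faces occur in $\mathcal T(\sigma)$.

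Let $T\ne T'$ be in $\mathcal T(\sigma)$. Let $U$ be the set on which they agree, and take $h\notin U$. Their common signed faces correspond to the $j$-element members of
$$\{J\subseteq U\mid J\in\Delta(T)\cap\Delta(T')\},$$
a subcomplex of $\Lambda(T|_U,h)$. By Lemma 2.5, there are at most $a=\kappa\varphi_{j-1}(\sigma)$ of them.

Let $I$ be the sum to be bounded. It has at most $I/x$ terms. Apply the Cauchy–Schwarz inequality to the multiplicities of the signed faces, and use $x^2\ge2ua$:
$$\frac{I^2}u\le I+\frac{I^2}{x^2}\,a\le I+\frac{I^2}{2u}.$$
Hence $I\le2u$. ∎

The next definition and lemma apply to both parities of $d$.

**Definition 5.2.** Fix a set $\mathcal F$ of regions of $M$. For $J\subseteq U\subseteq E$, let $c_J(U)$ be the number of distinct restrictions $T|_U$ of regions $T\in\mathcal F$ with $J\in\Delta(T)$. Let $U_s$ contain each element of $E$ independently with probability $s$, and put
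$$A_i(s)=\sum_{|J|=i}\mathbb E\,c_J(U_s\cup J)=s^{-i}\ \mathbb E\sum_{J\subseteq U_s,\ |J|=i}c_J(U_s).$$
Let $\Lambda_{\mathcal F}(\tau,h)$ be the subcomplex of $\Lambda(\tau,h)$ obtained by requiring $T,T'\in\mathcal F$ in Definition 2.4.

The function $A_i$ is a polynomial, and $A_i(1)=\sum_{T\in\mathcal F}f_i(T)$.

**Lemma 5.3.** *For $0<s\le1$,*
$$A_i'(s)=s^{-i}\sum_{h\in E}\mathbb E\sum_\tau f_i\big(\Lambda_{\mathcal F}(\tau,h)\big),$$
*where $\tau$ ranges over $\{+,-\}^{U_s\setminus h}$.*

*Proof.* For any function $g$ on subsets, the derivative of $\mathbb E\,g(U_s)$ is $\sum_h\mathbb E\,[g(U_s\cup h)-g(U_s\setminus h)]$. Apply this to $g(U)=c_J(U\cup J)$, for which only the elements $h\notin J$ contribute. Since $J\subseteq U_s$ has probability $s^i$, we obtain
$$A_i'(s)=s^{-i}\sum_h\mathbb E\sum_{J\subseteq U_s\setminus h,\ |J|=i}\big[c_J(U_s\cup h)-c_J(U_s\setminus h)\big].$$
The bracket counts the restrictions $\tau$ for which both extensions to $h$ are counted by $c_J(U_s\cup h)$. These are the $\tau$ with $J\in\Lambda_{\mathcal F}(\tau,h)$. ∎

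**Proposition 5.4.** *Let $d=2j$, let $\sigma$ be as in Definition 4.1, and let $\mathcal F\subseteq\mathcal T(\sigma)$. For every $N\ge1$,*
$$\sum_{T\in\mathcal F}\big(f_j(T)-\kappa Nf_{j-1}(T)\big)\le4^d\,\Psi_N(\sigma).$$

*Proof.* Put $p=1/N$. By Lemmas 5.3 and 2.5, for $p\le s\le1$,
$$A_j'(s)\le\frac\kappa s\,A_{j-1}'(s)\le\kappa N\,A_{j-1}'(s).$$
Integrating from $p$ to $1$, and using $A_{j-1}(p)\ge0$, we get
$$A_j(1)-\kappa NA_{j-1}(1)\le A_j(p).$$
The left side is the sum in the statement.

Now $p^jA_j(p)$ is the expected number of distinct pairs $(J,T|_{U_p})$ with $T\in\mathcal F$, $J\in\Delta(T)$, $J\subseteq U_p$ and $|J|=j$. Assign to each pair a vertex $v\in V(\sigma)$ by Observation 4.2. The pair is determined by $v$, the subset $J$ of $v^0$, and the signs of $T$ on $v^0\cap U_p$. So each $v$ is assigned at most $4^d$ times. It is assigned only if $v^0\setminus R\subseteq U_p$. Therefore
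$$A_j(p)\le4^d\sum_{v\in V(\sigma)}p^{\,|v^0\setminus R|-j}=4^d\,\Psi_N(\sigma).\qquad∎$$

## 6. Decomposition of the set of regions by density, and the sum of squares

For $d=2j$ and $\lambda$ a power of two, let $\mathcal F_\lambda$ be the set of regions with density in $[\lambda,2\lambda)$. We study $\mathcal F_\lambda$ through a restriction that keeps somewhat fewer than one element in $\lambda$. Put
$$\varepsilon=\frac1{d+1},\qquad \mu(n)=\max_{d+1\le n'\le n}\frac{S_d(n')}{n'^d}.$$

**Proposition 6.1.** *Let $d=2j$ and $2\kappa\le\lambda\le n$. Then*
$$\sum_{T\in\mathcal F_\lambda}f_j(T)^2\ \lesssim\ \Big(\big(1+\mu(n)\big)\lambda^{-\varepsilon}+\frac\lambda n\Big)\,n^d.$$

*Proof.* Put $r=\max\big(d+1,\lceil n/\lambda^{1+\varepsilon}\rceil\big)$ and $N=n/r$. Then
$$\min\Big(\frac n{d+1},\frac{\lambda^{1+\varepsilon}}2\Big)\le N\le\lambda^{1+\varepsilon}.$$
In particular $1\le\lambda/(2\kappa)\le N$. Take any $r$-element set $R$ and any region $\sigma$ of $M(R)$. Write $\Psi=\Psi_N(\sigma)$ and $\mathcal F=\mathcal F_\lambda\cap\mathcal T(\sigma)$.

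The lower bound on the density limits the total size of the regions in $\mathcal F$. Proposition 5.4, with parameter $\lambda/(2\kappa)$, followed by (2), gives
$$\sum_{T\in\mathcal F}f_j(T)\lesssim(N/\lambda)^j\,\Psi.\tag{4}$$
The upper bound on the density limits the size of each one. By (3), every $T\in\mathcal F$ satisfies
$$f_j(T)<2\lambda\,\varphi_{j-1}(\sigma)\lesssim(\lambda/N)\,\Psi.\tag{5}$$

Split $\mathcal F$ at the threshold
$$x=\big(2^{j+1}\kappa\,\varphi_j(\sigma)\varphi_{j-1}(\sigma)\big)^{1/2}\lesssim\Psi/\sqrt N.$$
By Proposition 5.1, (3) and (5), the regions with $f_j(T)\ge x$ contribute $O((\lambda/N)\Psi^2)$ to the sum of squares. By (4), the others contribute $O(N^{j-1/2}\lambda^{-j}\Psi^2)$. Since $(1+\varepsilon)(j-\tfrac12)-j=-\varepsilon$, we obtain
$$\sum_{T\in\mathcal F}f_j(T)^2\lesssim\Big(\frac\lambda N+\lambda^{-\varepsilon}\Big)\Psi_N(\sigma)^2.$$

Sum over $\sigma$, average over $R$, and apply Lemma 4.3. There are two cases.

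- If $r>d+1$, then $\lambda/N\le2\lambda^{-\varepsilon}$, and $\mathbb E\sum_\sigma\Psi_N(\sigma)^2\lesssim N^d\mu(n)(r+2d)^d\lesssim\mu(n)\,n^d$.
- If $r=d+1$, then $\lambda/N=(d+1)\lambda/n$. Lemma 4.3 involves only $r'\le3d+1$, so $\mathbb E\sum_\sigma\Psi_N(\sigma)^2\lesssim n^d$.

Both cases give the statement. ∎

*Proof of Theorem A.* A uniform oriented matroid has $2\sum_{i\le d}\binom{n-1}i$ regions, which gives the lower bound.

For the upper bound we use induction on $d$. For $d=1$ there are $2n$ regions, each of complexity $3$. Odd $d\geq3$ is covered by Corollary 3.2.

Let $d=2j$, and let $\lambda_0\ge2\kappa$ be a power of two. A region of density less than $\lambda_0$ has $f_j(T)\le\lambda_0f_{j-1}(T)$. By Proposition 3.1 with $k=j-1$, these regions contribute $O(\lambda_0^2n^d)$ to $\sum_T f_j(T)^2$.

For the other regions, sum Proposition 6.1 over the powers of two between $\lambda_0$ and $n$. Both resulting series are geometric. With (1), this yields a constant $C$, depending only on $d$, such that for all $n$,
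$$\frac{S_d(n)}{n^d}\le C\lambda_0^2+C\lambda_0^{-\varepsilon}\mu(n).$$
Choose $\lambda_0$ with $C\lambda_0^{-\varepsilon}\le\frac12$. Since $\mu$ is nondecreasing, we get $\mu(n)\le C\lambda_0^2+\frac12\mu(n)$. As $\mu(n)$ is finite, it is at most $2C\lambda_0^2$. ∎

## 7. Chains of restrictions, and the complexity of many regions

We refine a restriction step by step, and stop in each region as soon as Proposition 5.1 applies. Theorem A bounds the weight of the regions in which we have not yet stopped. Odd dimension then reduces to even dimension by Lemma 5.3.

**Proposition 7.1.** *Let $d=2j$. For every $x>0$,*
$$\sum_{T:\ f_j(T)\ge x}f_j(T)\ \lesssim\ n^j+\frac{n^{3j-1}\log n}{x^2}.$$

*Proof.* Order $E$ uniformly at random. Let $R_i$ consist of the first $r_i=\min(2^i(d+1),n)$ elements, for $0\le i\le L$, where $L\lesssim\log n$ is the first index with $r_L=n$. Put $N_i=n/r_i$.

A region $\sigma$ of $M(R_i)$ has *level* $i$, and its *children* are the regions of level $i+1$ extending it. Call $\sigma$ *heavy* if
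$$2^{j+1}\kappa\,\varphi_j(\sigma)\varphi_{j-1}(\sigma)>x^2.$$
Since $\varphi_{j-1}(\sigma)\le n^{j-1}$, inequality (3) shows that a heavy region of level $i$ has $\Psi_{N_i}(\sigma)\gtrsim x^2/n^{j-1}$. By Lemma 4.3 and Theorem A,
$$\mathbb E\sum_{\sigma\text{ heavy, of level }i}\Psi_{N_i}(\sigma)\lesssim\frac{n^{j-1}}{x^2}\ \mathbb E\sum_{\sigma\text{ of level }i}\Psi_{N_i}(\sigma)^2\lesssim\frac{n^{3j-1}}{x^2}.\tag{6}$$

Consider the regions $T$ of $M$ with $f_j(T)\ge x$. Those that are heavy, as regions of level $L$, satisfy $f_j(T)\lesssim\Psi_{N_L}(T)$. Their contribution is bounded by (6).

Assign every other $T$ to the first restriction $\sigma=T|_{R_i}$ that is not heavy. By Proposition 5.1, the regions assigned to $\sigma$ contribute $O(\varphi_j(\sigma))$. The $2^{d+1}$ regions of level $0$ thus account for $O(n^j)$. Every other $\sigma$ that is used is a child of a heavy region.

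Condition on $R_i$, with $i<L$, and let $\pi$ have level $i$. For $v\in V(\pi)$, put $t(v)=|v^0\cap(R_{i+1}\setminus R_i)|$. By (3),
$$\sum_{\sigma\text{ child of }\pi}\varphi_j(\sigma)\lesssim\sum_{\sigma\text{ child of }\pi}\Psi_{N_{i+1}}(\sigma)\le2^d\sum_{v\in V(\pi)}N_{i+1}^{\,j-|v^0\setminus R_i|+t(v)}.$$
Any $t$ given elements outside $R_i$ all belong to $R_{i+1}$ with probability at most
$$\Big(\frac{r_{i+1}-r_i}{n-r_i}\Big)^t\le N_{i+1}^{-t}.$$
Summing over the subsets of $v^0\setminus R_i$ gives $\mathbb E\,N_{i+1}^{t(v)}\le2^d$. So the sum over the children of $\pi$ has conditional expectation $O(\Psi_{N_{i+1}}(\pi))$, which is $O(\Psi_{N_i}(\pi))$ by (2). Summing over heavy $\pi$, and using (6) at each level, finishes the proof. ∎

*Proof of the upper bounds in Theorem B.* The bound $O(m^{1/2}n^{d/2})$ follows from Theorem A by the Cauchy–Schwarz inequality. For the other bound, let $|\mathcal F|\le m$ and $x>0$. By (1), it is enough to bound $\sum_{T\in\mathcal F}f_j(T)$.

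If $d=2j$, Proposition 7.1 bounds this sum by $mx+O(n^j+n^{3j-1}x^{-2}\log n)$. Take $x^3=n^{3j-1}(\log n)/m$.

Let $d=2j+1$, and use the functions $A_0$ and $A_j$ of Definition 5.2. Fix $h\in E$, $U\subseteq E\setminus h$ and $1/n\le s\le1$. If $|U|\geq d+1$, Lemma 2.5 embeds each complex $\Lambda_{\mathcal F}(\tau,h)$ having a member in the complex of the region $\tau$ of $(M/h)(U)$. Proposition 7.1 for this minor, with threshold $s^jx$, gives
$$\sum_\tau f_j\big(\Lambda_{\mathcal F}(\tau,h)\big)\le s^jx\sum_\tau f_0\big(\Lambda_{\mathcal F}(\tau,h)\big)+O\Big(1+|U|^j+\frac{|U|^{3j-1}\log n}{s^{2j}x^2}\Big).$$
This also holds when $|U|\le d$, since the left side is then bounded.

As $sn\ge1$, we have $\mathbb E|U_s|^a\lesssim(sn)^a$ for $0\le a\le 3j$. Lemma 5.3 therefore gives
$$A_j'(s)\le xA_0'(s)+O\Big(n^{j+1}+\frac{n^{3j}\log n}{s\,x^2}\Big).$$
Also $A_0(1)\le m$, and $A_j(1/n)\lesssim n^j$ because $c_J(U\cup J)\le2^{|U|+j}$. Integrating from $1/n$ to $1$,
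$$\sum_{T\in\mathcal F}f_j(T)\le mx+O\big(n^{j+1}+n^{3j}x^{-2}\log^2n\big).$$
Take $x^3=n^{3j}(\log^2n)/m$. ∎

## 8. Examples and further consequences

The lower bounds below are the usual product constructions (compare [3]). In a product of affine arrangements, regions are products of regions and their complexities multiply. We give each factor $\lfloor n/d\rfloor$ hyperplanes, place any remaining hyperplanes far away, and apply Remark 2.1.

### 8.1. Products of polygons with a grid

Let $0\le i\le j$. Take $i$ planar arrangements, each formed by the sides of a convex polygon, and $d-2i$ arrangements of points on a line. The product has $\Theta(n^{d-2i})$ bounded regions of complexity $\Theta(n^i)$.

So regions of each of the sizes $1,n,\dots,n^j$ can contribute $\Theta(n^d)$ to the sum of squares. The bound $O(m^{1/2}n^{d/2})$ is attained for $m=n^{d-2i}$.

The case $i=j$, together with (1) and Theorem A, also determines all moments. For fixed $q\ge0$, the maximum of $\sum_Tf(T)^q$ is $\Theta(n^d)$ if $q\le2$, and $\Theta(n^{d+(q-2)j})$ if $q\ge2$.

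### 8.2. The lower bound in Theorem B

For $1\le m'\le n^2$, there are arrangements of $\Theta(n)$ lines in which at most $m'$ regions have total complexity $\Omega(m'^{2/3}n^{2/3}+n)$ [11, 8].

For $d=2j$, take $m'=m$ and multiply by $j-1$ polygons. This gives $\Omega(m^{2/3}n^{j-1/3}+n^j)$ for $1\le m\le n^2$.

For $d=2j+1$, take $m'=\lfloor m/n\rfloor$ and multiply also by an arrangement of points on a line. This gives $\Omega(m^{2/3}n^j+n^{j+1})$ for $n\le m\le n^3$. The proof of Theorem B is complete.

We do not know whether the logarithms in Theorem B can be removed. Nor do we determine the order of $C_d(m,n)$ for larger $m$, between the values $n^{d-2i}$.

### 8.3. The bounded region of a random basis

Let $M$ be ordered, with $n\ge d+2$. The active bijection matches its $\binom{n-2}d$ uniactive internal bases with its pairs of opposite bounded regions [14, Section 5]. Let $T(B)$ be a bounded region whose fully optimal basis is $B$. Theorem A gives the following.

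**Corollary 8.1.** *For a uniformly random uniactive internal basis $B$, the expectation of $f(T(B))^2$ is bounded by a constant depending only on the rank.*

For $d\ge2$, the exponent $2$ cannot be increased. This is shown by the example of Section 8.1 with $i=j$, taking the hyperplane at infinity as the smallest element.
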